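\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tW}{\widetilde{W}}

\title[Fermionic formulas in type $A$]{On fermionic formulas for the Macdonald index in Argyres--Douglas theories of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

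\begin{document}

\begin{abstract}
Chern, Tran and Wakhare proved a fermionic--bosonic duality for the Macdonald index of the theories $(A_1,D_{2k+1})=D_{2k+1}(SU(2))$. We extend their identity to the whole family $D_p(SU(N),[Y])$, with $N$ and $p$ arbitrary, any regular puncture $Y$, and all flavor fugacities. The fermionic side is a positive sum of products of $q$-binomial coefficients. The bosonic side is a sum of Macdonald polynomials against an explicit wave function. As consequences, we obtain fermionic formulas for the boundary admissible vacuum characters of $\widehat{\mathfrak{sl}}_N$, and we confirm the conjectural Kontsevich--Soibelman formulas of types $A_{2k+1}$, $D_{2k+2}$, $E_6$ and $E_8$ against the bosonic sums.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Argyres--Douglas theory} $D_p(SU(N),[Y])$ arises from the six-dimensional theory of type $A_{N-1}$ on a sphere with two punctures \cite{Xie}. One puncture is irregular, of slope $p/N$. The other is regular and is labeled by a partition $Y$ of $N$ with $Y_1\le p$. The choice $Y=(N)$ gives the theory $(A_{N-1},A_{p-N-1})$, while $N=2$ and $Y=(1,1)$ give $(A_1,D_p)$.

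The \emph{Macdonald index} of such a theory is expected to be a \emph{bosonic} sum of Macdonald polynomials, whose coefficients form the \emph{wave function} of the irregular puncture. For $N=2$, the wave function was proposed by Buican and Nishinaka \cite{BN} for even $p$ and by Song \cite{Song} for odd $p$. For $N=3$, Watanabe and Zhu \cite{WZ} conjectured its first few values. \emph{Fermionic} expressions for several families were put forward in \cite{ABBST,ABST,FZ,KKS}.

We write $(x)_n=(x;q)_n$ and $(x_1,\dots,x_r)_n=(x_1)_n\cdots(x_r)_n$, with $1/(q)_n=0$ for $n<0$. The $q$-binomial coefficient $\qbinom{n}{j}$ is zero unless $0\le j\le n$. Put $H_n(z):=\sum_j\qbinom{n}{j}z^{n-2j}$. Settling a conjecture from \cite{ABBST}, Chern, Tran and Wakhare \cite{CTW} proved the duality
\begin{multline}\label{eq:CTW}
\sum_{n_k\ge\cdots\ge n_1\ge0}\frac{t^{n_1+\cdots+n_k}q^{n_1^2+\cdots+n_{k-1}^2}H_{2n_k}(z)}{(q)_{n_k-n_{k-1}}\cdots(q)_{n_2-n_1}(q)_{n_1}}\\
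=\sum_{n\ge0}\frac{(-1)^nt^{(k+1)n}q^{kn^2+\binom n2}(q^{n+1})_n(t^2q^{2n})_\infty}{(t,tz^2,tz^{-2},tq^{2n+1})_\infty(tq^n)_n}\sum_{j=0}^{2n}\frac{(t)_j(t)_{2n-j}}{(q)_j(q)_{2n-j}}z^{2j-2n}.
\end{multline}
This is the case $N=2$, $p=2k+1$, $Y=(1,1)$. Our main goal is to remove all three restrictions.

Fix $N\ge2$ and $p\ge1$, and set
\[
d:=\gcd(N,p),\quad a:=\frac Nd,\quad b:=\frac pd,\quad \sigma(e):=\Big\lceil\frac{ea}{b}\Big\rceil,\quad \delta:=\frac{Nb-a-b+1}{2}.
\]
For an integer vector $\lambda$, let $|\lambda|=\sum\lambda_i$, $\|\lambda\|^2=\sum\lambda_i^2$ and $\rho(\lambda)=\frac12\sum_{i<j}(\lambda_i-\lambda_j)$. We obtain $\lambda+m$ by adding $m$ to every entry, and we call $\lambda$ \emph{dominant} if it is weakly decreasing. Let $P_\lambda$ and $Q_\lambda$ be the Macdonald polynomials \cite[Ch.~VI]{Mac}, and let $W_\lambda:=P_\lambda|_{t=0}$ be the $q$-Whittaker polynomials. In $r$ variables, the rule $P_{\lambda+1}(y)=y_1\cdots y_rP_\lambda(y)$ extends $P_\lambda$ and $W_\lambda$ to all dominant $\lambda\in\ZZ^r$.

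We begin with the fermionic side. Given $L\ge1$, write every positive integer, or \emph{letter}, as $w=x(w)L+\ell(w)$ with $1\le\ell(w)\le L$. For dominant $\mu\in\ZZ^d$, let $\cC(\mu)$ be the set of integer arrays $c=(c_{i,w})$ which are supported on
\begin{equation}\label{eq:flag}
1\le i\le N,\qquad w\ge i,\qquad x(w)\le(i-1)p/N,
\end{equation}
and whose $i$th row has sum $\mu_{\lceil i/a\rceil}$. Define
\begin{gather*}
v_{i,w}:=\sum_{w'<w}c_{i,w'}-\sum_{w'\le w}c_{i+1,w'},\qquad E(c):=\sum_{i,w,e\ge1}v_{i,w}\,c_{i+\sigma(e),\,w+eL},\\
\wt(c):=q^{E(c)}\prod_{i,w\ge1}\qbinom{c_{i,w}+v_{i,w}}{c_{i,w}}.
\end{gather*}
Now let $Y$ have $L$ parts, and let $\omega_1<\cdots<\omega_N$ be the letters with $x(w)<Y_{\ell(w)}$. Let $\Omega$ be the array with ones at the positions $(i,\omega_i)$ and zeros elsewhere. Put
\[
\zeta_w:=t^{x(w)-Y_{\ell(w)}}u_{\ell(w)},\qquad \zeta^c:=\prod_{i,w}\zeta_w^{c_{i,w}},\qquad \wt_Y(c):=\lim_{m\to\infty}\wt(c+m\Omega).
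\]
The limit is explicit. One replaces $c_{i,\omega_i}$, and $v_{i,w}$ for $\omega_i<w<\omega_{i+1}$, by $\infty$, where $\omega_{N+1}=\infty$. One then reads $0\cdot\infty=0$, $q^\infty=0$ and $\qbinom{\infty+n}{n}=\qbinom{\infty+n}{\infty}=1/(q)_n$. If $Y$ is a rectangle, such as $(1^N)$ or $(N)$, then $\omega_i=i$ and $\sigma(e)\le eL$. Since $v_{i,w}=0$ for $w\le i$, we have $E(c+\Omega)=E(c)$ in this case, and
\begin{equation}\label{eq:rect}
\wt_Y(c)=q^{E(c)}\prod_{w>N}\frac1{(q)_{c_{N,w}}}\prod_{i<N}\prod_{w>i}\qbinom{c_{i,w}+v_{i,w}}{c_{i,w}}.
\end{equation}
When $d>1$, the irregular puncture carries a flavor charge $\bn\in\ZZ^d$. It enters through
\[
\Theta_{\mu,\bn}:=\frac{q^{b(\|\mu\|^2-\|\bn\|^2)/2}\,t^{ab\rho(\mu)}}{(q)_{\mu_1-\mu_2}\cdots(q)_{\mu_{d-1}-\mu_d}}\,[y^{\bn}]W_\mu(y_1,\dots,y_d).
\]
The last factor is again a sum of products of $q$-binomial coefficients.

For the bosonic side, put
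\begin{gather*}
\Pi_Y:=\prod_{\ell,\ell'=1}^L\prod_{k=1}^{Y_{\ell'}}(t^ku_\ell/u_{\ell'})_\infty,\\
\Delta_\lambda:=\prod_{i=1}^N\frac{(t^i)_\infty}{(qt^{i-1})_\infty}\prod_{1\le i<j\le N}\frac{(t^{j-i},qt^{j-i})_{\lambda_i-\lambda_j}}{(t^{j-i+1},qt^{j-i-1})_{\lambda_i-\lambda_j}}.
\end{gather*}
Give the box in row $i$ and column $j$ of a Young diagram the \emph{content} $q^{j-1}t^{1-i}$. For a standard tableau $S$, let $\chi_i$ be the content of the box containing $i$, and let $\psi_S$ be Macdonald's branching coefficient, an explicit product \cite[VI, (6.24) and (7.13$'$)]{Mac}. With $\xi_i:=q\chi_i/(t\chi_{i+1})$ and $b_i:=\lceil ib/a\rceil-\lceil(i-1)b/a\rceil$, set
\[
\kappa_n(\chi_1,\dots,\chi_{an}):=\frac{\chi_1^{b_1}\cdots\chi_{an}^{b_{an}}}{(q)_n}\cdot\frac{\prod_{j=1}^{n-1}(q^j-\xi_{ja})}{\prod_{i=1}^{an-1}(1-\xi_i)},\qquad\kappa_0:=1.
\]
No $\xi_i$ equals $1$, because consecutive entries of $S$ are never diagonal neighbors. For $\bn\in\ZZ_{\ge0}^d$ and a partition $\lambda$ of $a|\bn|$, our wave function is the finite sum
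\begin{equation}\label{eq:wave}
f_{\lambda,\bn}:=q^{-b\sum_i\binom{n_i}2}t^{\delta|\bn|}(1-q)^{|\lambda|}\sum_{S}\psi_S\,\kappa_{n_1}\cdots\kappa_{n_d}.
\end{equation}
Here $S$ has shape $\lambda$, the factor $\kappa_{n_1}$ is evaluated at the first $an_1$ contents, $\kappa_{n_2}$ at the next $an_2$, and so on. We shall prove that $f_{\lambda+1,\bn+1}=f_{\lambda,\bn}$ for $\lambda\in\ZZ^N$. This defines $f_{\lambda,\bn}$ for all $\bn\in\ZZ^d$ and all dominant $\lambda\in\ZZ^N$ with $|\lambda|=a|\bn|$.

\begin{theorem}\label{th:main}
Let $N\ge2$, $p\ge1$ and $\bn\in\ZZ^d$, and let $Y$ be a partition of $N$ with $Y_1\le p$. Then, in $\QQ[u_1^{\pm1},\dots,u_L^{\pm1}]((t^{1/2}))[[q]]$,
\begin{equation}\label{eq:main}
\sum_{\mu}\Theta_{\mu,\bn}\sum_{c\in\cC(\mu)}\wt_Y(c)\,\zeta^c=\frac{(q)_\infty}{\Pi_Y}\sum_\lambda f_{\lambda,\bn}\,\Delta_\lambda\,P_\lambda(\zeta_{\omega_1},\dots,\zeta_{\omega_N}),
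\end{equation}
where $\mu\in\ZZ^d$ and $\lambda\in\ZZ^N$ are dominant, $|\mu|=|\bn|$ and $|\lambda|=a|\bn|$.
\end{theorem}

Denote either side by $\cI^{N,p,Y}_\bn$. If $d=1$, we take $\bn=0$, and the outer sum on the left has the single term $\Theta_{0,0}=1$. To obtain the usual normalization of an index, one cancels the factors of $\Pi_Y$ with $k\le Y_{\ell'}-Y_\ell$ (there are none for rectangles), divides by $(t)_\infty^{d-1}$, imposes $\zeta^\Omega=1$, and sums against flavor fugacities over $\bn$ modulo $(1,\dots,1)$.

Theorem~\ref{th:main} is an unconditional identity. As with \eqref{eq:CTW}, reading its right-hand side as a physical index depends on a choice of wave function. In Section~\ref{sec:special} we check that \eqref{eq:wave} reproduces those of \cite{BN,Song} and the first nontrivial value conjectured in \cite{WZ}. Beyond such cases, \eqref{eq:wave} is our proposal. For coprime $N$ and $p$, it has the correct Schur limit \cite{SXY}.

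\begin{corollary}\label{cor:Schur}
If $\gcd(N,p)=1$ and $Y_1\le p$, then at $t=q$,
\[
\sum_{c\in\cC(0)}\wt_Y(c)\,\zeta^c=\frac{(q;q)_\infty}{(q^p;q^p)_\infty\,\Pi_Y}\prod_{i,j=1}^N(q^p\zeta_{\omega_i}/\zeta_{\omega_j};q^p)_\infty.
\]
\end{corollary}

For $Y=(1^N)$, the product is the vacuum character of $\widehat{\mathfrak{sl}}_N$ at the boundary admissible level $-N+N/p$. For $Y=(N)$, it is the vacuum character of the $(N,p)$ minimal model of the algebra $\mathcal W_N$ \cite{KW}.

Our second result concerns the sums $\KS(G)$ which Andrews et al.~\cite{ABST} (see also \cite{KKS}) derived from a refined Kontsevich--Soibelman operator and conjectured to be the Macdonald indices of the $(A_1,G)$ theories. The case $G=A_{2k}$ is proved in \cite{ABST}, and $G=D_{2k+1}$ in \cite{CTW}. The sums are recalled in Section~\ref{sec:KS}; a subscript $j$ selects the part of $U(1)$ charge $\pm j$.

\begin{theorem}\label{th:KS}
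For $k\ge1$ and $j\ge0$,
\begin{align*}
(t)_\infty\KS_j(D_{2k+2})&=\cI^{2,2k+2,(1,1)}_{(j,0)}\big|_{u=(tz,t/z)},&\KS(E_6)&=\cI_0^{3,7,(3)},\\
(t)_\infty\KS_j(A_{2k+1})&=\cI^{2,2k+4,(2)}_{(j,0)}\big|_{u_1=t^{3/2}},&\KS(E_8)&=\cI_0^{3,8,(3)}.
\end{align*}
\end{theorem}

The proof of \eqref{eq:CTW} in \cite{CTW} rests on a Bailey chain. We use instead the compositional rational shuffle theorem of Mellit \cite{Mel}. The closest precedent is the work of Huang, Lau and Ono \cite{HLO}, who applied that theorem to prove the Rogers--Ramanujan type identities conjectured in \cite{HJO} for coprime parameters. Shakirov \cite{Sha} had earlier related torus knots with $p\equiv1\pmod N$ to $q$-Whittaker polynomials.

Section~\ref{sec:operators} collects the results that we quote. Section~\ref{sec:tableau} establishes a polynomial form of the fermionic sum, and Section~\ref{sec:duality} passes to the limit. Section~\ref{sec:special} recovers \eqref{eq:CTW} and proves Corollary~\ref{cor:Schur}. Theorem~\ref{th:KS} is proved in Section~\ref{sec:KS}, and Section~\ref{sec:closing} lists what remains open. A lemma on lattice paths is deferred to Appendix~\ref{appx}.

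\section{Operators \`a la Schiffmann}\label{sec:operators}

Let $\Lambda$ be the ring of symmetric functions over $\QQ(q,t^{1/2})$. In plethystic notation, put
\[
g_n:=h_n\Big[\frac X{1-q}\Big],\qquad\tQ_\lambda:=Q_\lambda\Big[\frac X{1-t}\Big],\qquad\tW_\lambda:=\frac{W_\lambda}{\prod_{i\ge1}(q)_{\lambda_i-\lambda_{i+1}}},
\]
and $g_\bn:=\prod_ig_{n_i}$. For $y=(y_1,\dots,y_r)$, the \emph{Cauchy identity} \cite[VI, (4.13)]{Mac} reads
\begin{equation}\label{eq:Cauchy}
\prod_{i,j}\frac1{(x_iy_j)_\infty}=\sum_\bn g_\bn\,y^\bn=\sum_\lambda\tQ_\lambda\,P_\lambda(y)=\sum_\lambda\tW_\lambda\,W_\lambda(y).
\end{equation}
Hence the $g_\lambda$, the $\tQ_\lambda$ and the $\tW_\lambda$, for partitions with at most $r$ parts, are three bases of one space $\Lambda_r$. Restriction to $r$ variables is injective on $\Lambda_r$.

The function $\tQ_\lambda$ is a multiple of the modified Macdonald polynomial with parameters $(q,t^{-1})$, and all results below are quoted for these parameters. Let $M:=(1-q)(1-t^{-1})$. The operators $\nabla$ and $D_0$ multiply $\tQ_\lambda$ by $\prod\chi$ and by $1-M\sum\chi$, where $\chi$ runs over the contents of $\lambda$. The elliptic Hall algebra provides an algebra homomorphism $\varphi\mapsto\varphi^{(a,b)}$ from $\Lambda$ to $\operatorname{End}\Lambda$, written $\varphi[-MX^{b,a}]$ in \cite{BHMPS}. For $a=1$ it is $\varphi^{(1,b)}=\nabla^b\varphi\nabla^{-b}$. We need three facts about it.

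\smallskip
\noindent\textbf{(H1)} \cite{BGLX}. The image of $h_k[(t/q-1)X]/(t/q-1)$ is, up to sign and a power of $M$, an iterated commutator of $ka$ copies of multiplication by $e_1$ and $kb$ copies of $D_0$.

\smallskip
\noindent\textbf{(H2)} \emph{Negu\c t's formula} \cite{Neg1,Neg2}; see also \cite{GN} and \cite[\S3.6]{BHMPS}. We have
\[
e_n^{(a,b)}\tQ_\nu=(1-q)^{an}\sum_{\lambda,S}\psi_S\frac{\chi_1^{b_1}\cdots\chi_{an}^{b_{an}}}{\prod_{i=1}^{an-1}(1-\xi_i)}\,\tQ_\lambda,
\]
summed over standard tableaux $S$ of skew shape $\lambda/\nu$ with $an$ boxes. Here $(1-q)^{an}\psi_S$ is the product of the matrix coefficients of $e_1$ along $S$.

\smallskip
A \emph{labeled path} of size $n$ goes from $(0,0)$ to $(nb,na)$ by north and east steps and stays weakly above the diagonal. Its north steps carry positive labels, which increase strictly along each vertical run. Let $s:=b/a+\epsilon$ with $\epsilon>0$ infinitesimal. The \emph{rank} of a point $(x,y)$ is $sy-x$, and the rank of a north step is that of its starting point. The statistic $\dinv$ is the number of pairs consisting of an east step and a later north step whose ranges of ranks overlap, minus the number of pairs of north steps $\alpha,\beta$ with $0<\rk\beta-\rk\alpha<s$ and labels $\ell_\beta\le\ell_\alpha$. The statistic $\area$ counts the full cells between the path and the diagonal. Finally, $C_\gamma=C_{\gamma_1}C_{\gamma_2}\cdots1$ denotes the compositional Hall--Littlewood function of \cite{HMZ}.

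\smallskip
\noindent\textbf{(H3)} \emph{The compositional rational shuffle theorem} \cite{BGLX,Mel}. We have
\[
C_\gamma^{(a,b)}1=\sum q^{\dinv}t^{-\area}\prod_\alpha z_{\ell_\alpha},
\]
summed over the labeled paths which the diagonal cuts into pieces of sizes $\gamma_1,\gamma_2,\dots$, in this order.

\smallskip
The operators $B_n$ of \cite{HMZ} satisfy $B_nC_m=qC_mB_n$ for $m,n\ge1$, as well as $B_n1=\sum_{\gamma\models n}C_\gamma$ and $B_{\nu'_1}\cdots B_{\nu'_K}1=W_\nu$, where $K=\nu_1$. Therefore
\begin{equation}\label{eq:HMZ}
W_\nu=\sum_{\gamma^1\models\nu'_1,\dots,\gamma^K\models\nu'_K}q^{\sum_j(j-1)\operatorname{length}(\gamma^j)}\,C_{\gamma^K\cdots\gamma^1}.
\end{equation}

\section{New tableau formula}\label{sec:tableau}

Write $\zeta_w=t^{x(w)}z_{\ell(w)}$, so that $z_\ell=t^{-Y_\ell}u_\ell$ in Theorem~\ref{th:main}. For a partition $\nu\in\ZZ^d$, define the polynomial
\[
F_\nu:=\sum_{c\in\cC(\nu)}\wt(c)\,\zeta^c.
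\]

\begin{theorem}\label{th:tableau}
For every $L\ge1$,
\[
\big(W_\nu^{(a,b)}1\big)(z_1,\dots,z_L)=q^{b\sum_i\binom{\nu_i}2}\,t^{ab\rho(\nu)-\delta|\nu|}\,F_\nu.
\]
\end{theorem}

The shuffle theorem places several paths end to end, whereas $F_\nu$ superposes them. We slide one arrangement into the other, in the spirit of the moving line in \cite{Mel}. Below, $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false.

\begin{proof}
Setting $z_L=0$ and renumbering the remaining letters turns the statement for $L$ into that for $L-1$. We may therefore assume $L\ge N$.

Consider the diagram with columns of heights $a\nu'_1\ge\cdots\ge a\nu'_K$. A \emph{filling} puts a letter $w_{i,j}$ in row $i$ of column $j$, subject to $w_{i,j}<w_{i+1,j}$ and the \emph{flag condition} $x(w_{i,j})\le(i-1)b/a$. Below the last box of each column we place $\infty$. The \emph{ground filling} is $w_{i,j}=i$.

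Choose real numbers $\eta_1>\cdots>\eta_K$. For a box $\alpha=(i,j)$, let $\theta_\alpha:=(i-1)s+a\epsilon\eta_j$ and $\rk\alpha:=\theta_\alpha-x(w_\alpha)$. With $e$ ranging over $\ZZ$, define
\begin{multline}\label{eq:D}
D_\eta:=\#\{(\alpha,j):\rk\alpha<a\epsilon\eta_j\}\\
-\#\{(\alpha,\beta,e):0<\theta_\beta-\theta_\alpha-e<s,\ w_\beta\le w_\alpha+eL\}.
\end{multline}
After a shift of $e$, the last two conditions become $0<\rk\beta-\rk\alpha-e<s$ and $\ell(w_\beta)\le\ell(w_\alpha)+eL$. So $D_\eta$ depends only on the multiset of pairs $(\rk\alpha,\ell(w_\alpha))$. A pair $(\alpha,j)$ enters the first count exactly when, for some $r\ge0$ and some $j'$,
\begin{equation}\label{eq:first}
\alpha=(ra+1,j'),\qquad w_\alpha>rbL,\qquad r<\eta_j-\eta_{j'}.
\end{equation}
Let $\overline D_\eta$ be $D_\eta$ minus its value on the ground filling, and put
\[
Z_\eta:=\sum_{\text{fillings}}q^{\overline D_\eta}\prod_\alpha\zeta_{w_\alpha}.
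\]

\emph{Step 1: $Z_\eta=F_\nu$ if $\eta_1-\eta_K<1$.} By \eqref{eq:first}, the first count in \eqref{eq:D} is constant. For $e\ne0$, the condition on $\theta_\beta-\theta_\alpha$ says that $\beta$ lies $\lceil e/s\rceil$ rows below $\alpha$. For $e\ge1$ we have $\lceil e/s\rceil=\sigma(e)$ and $\lceil-e/s\rceil=1-\sigma(e)$. Thus the triples with $\pm e$ compare a letter $w+eL$ in row $i+\sigma(e)$ with the boxes $(i,j)$ and $(i+1,j)$. If $i=0$, the flag condition gives $w\le0$ and nothing is counted. If $i\ge1$, the contribution is
\[
[w\le w_{i,j}]+[w_{i+1,j}\le w]=1-[w_{i,j}<w<w_{i+1,j}].
\]
In the same way, the triples with $e=0$ compare $(i,j)$ with $(i,j')$ and $(i+1,j')$ for $j<j'$. Hence
\begin{multline}\label{eq:triples}
\overline D_\eta=\#\{(e,i,j,j'):e\ge1,\ w_{i,j}<w_{i+\sigma(e),j'}-eL<w_{i+1,j}\}\\
+\#\{(i,j,j'):j<j',\ w_{i,j'}<w_{i,j}<w_{i+1,j'}\},
\end{multline}
because both counts vanish on the ground filling.

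Let $c_{i,w}$ be the number of letters $w$ in row $i$. Then $v_{i,w}$ is the number of columns with $w_{i,j}<w<w_{i+1,j}$, so the first count in \eqref{eq:triples} is $E(c)$. To list the fillings with a given $c$, strip the letters from the diagram in decreasing order. When we reach $w$, there are $c_{i,w}+v_{i,w}$ columns of height $i$, and we choose the $c_{i,w}$ of them that end in $w$. The second count in \eqref{eq:triples} records the pairs of a chosen column and an unchosen one to its right. Summing over the choices gives $\qbinom{c_{i,w}+v_{i,w}}{c_{i,w}}$, as in the known formulas for $W_\nu$ \cite{BRV}. So these fillings contribute $\wt(c)\zeta^c$.

\emph{Step 2: $Z_\eta$ is independent of $\eta$.} The statistic can change only on a wall $\eta_j-\eta_{j'}=r$, where $j<j'$ and $r$ is a positive integer. We cross the walls one at a time. Put
\[
n:=a\nu'_{j'}-ra,\qquad A_i:=w_{i+ra,j'}-rbL,\qquad B_i:=w_{i,j}.
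\]
On the wall, $\theta_{(i,j)}=\theta_{(i+ra,j')}-rb$. If $n<0$, no term of \eqref{eq:D} is affected. If $n\ge0$, then $A_0\le0$ by the flag condition, $A_{n+1}=\infty$, and $B_{n+1}$ is finite. For $n=0$, the only affected term is $[B_1\le A_0]=0$.

Let $n\ge1$. Write $D^0$, $D^+$ and $D^-$ for the statistic when $\eta_j-\eta_{j'}$ is equal to $r$, slightly larger and slightly smaller. Then
\begin{align*}
D^+-D^0&=[A_1>0]-\sum_{i=1}^n\big([B_i\le A_i]+[A_{i+1}\le B_i]\big)\\
&=[A_1>0]-n+\#\{1\le i\le n:A_i<B_i<A_{i+1}\},\\
D^--D^0&=-\sum_{i=1}^n\big([A_i\le B_i]+[B_{i+1}\le A_i]\big)\\
&=-n+\#\{1\le i\le n:B_i<A_i<B_{i+1}\}.
\end{align*}
Set $B_0:=0$, and cut $\{0,\dots,n+1\}$ between $i$ and $i+1$ whenever $\max(A_i,B_i)<\min(A_{i+1},B_{i+1})$. The sign of $A_i-B_i$ is constant on each resulting block, so $0$ and $n+1$ lie in different blocks. Call the other blocks \emph{free}. Let $k_<$ and $k_>$ count the free blocks with $A_i<B_i$ and with $A_i>B_i$. The two sets displayed above consist of the right endpoints in $[1,n]$ of the blocks of each sign. Moreover, the block of $0$ contains $1$ exactly when $A_1\le0$. Hence
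\[
D^+=D^0+1-n+k_<,\qquad D^-=D^0-n+k_>.
\]

Now exchange $A_i$ and $B_i$ on all free blocks. The cuts keep the columns strictly increasing and positive, and the flag condition bounds $A_i$ and $B_i$ by the same number. So this is an involution on fillings. It preserves $\prod\zeta_{w_\alpha}$ and the multiset of ranks and labels on the wall, hence also $D^0$. It interchanges $k_<$ and $k_>$. The ground filling has $A_i\le0$ for $i\le n$, so it has no free block. Thus $Z_\eta$ is the same on both sides of the wall.

\emph{Step 3: the value at $\eta_j=\sum_{j'>j}\nu'_{j'}$.} This point lies only on walls with $n\le0$, where the statistic does not change. View column $j$ as the labeled path of size $\nu'_j$ whose $i$th north step has abscissa $x(w_{i,j})$ and label $\ell(w_{i,j})$. Concatenate these paths in the order $K,\dots,1$. The rank of each box is then the rank of its north step.

By \eqref{eq:first}, the first count in \eqref{eq:D} is the exponent of $q$ in \eqref{eq:HMZ}. By Lemma~\ref{le:dinv}, the second count is a constant minus $\dinv$. Also
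\[
\area+\sum_\alpha x(w_\alpha)=\sum_{i=1}^N\nu_{\lceil i/a\rceil}\Big\lfloor\frac{(i-1)b}a\Big\rfloor=\delta|\nu|-ab\rho(\nu).
\]
So (H3) and \eqref{eq:HMZ} give $W_\nu^{(a,b)}1=q^{k_0}t^{ab\rho(\nu)-\delta|\nu|}Z_\eta$, where $k_0$ is the sum of $\dinv$ and the exponent in \eqref{eq:HMZ} for the ground filling.

In that filling, each path is a vertical run followed by a horizontal run. Only pairs of different paths contribute to $k_0$. Suppose the earlier one has size $r$, so that the later one has size at least $r$. The range of the earlier horizontal run is subdivided by $rb-1$ endpoints of east steps and $ra-1$ endpoints of later north steps. This gives $ra+rb-1$ overlaps. We subtract $ra$ pairs of north steps with equal labels, and \eqref{eq:HMZ} adds $1$. The total is $rb$. Hence $k_0=b\sum_j(j-1)\nu'_j=b\sum_i\binom{\nu_i}2$.
\end{proof}

From now on we regard $F_\nu$ as an element of $\Lambda$.

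\begin{corollary}\label{cor:finite}
For $\bn\in\ZZ^d_{\ge0}$, with sums over partitions $\nu\in\ZZ^d$ of $|\bn|$ and over all partitions $\lambda$ of $a|\bn|$,
\begin{equation}\label{eq:finite}
\sum_\nu\Theta_{\nu,\bn}\frac{F_\nu}{(q)_{\nu_d}}=\sum_\lambda f_{\lambda,\bn}\,\tQ_\lambda.
\end{equation}
\end{corollary}

\begin{proof}
Both sides equal $q^{-b\sum\binom{n_i}2}t^{\delta|\bn|}g_\bn^{(a,b)}1$. For the left side, use \eqref{eq:Cauchy} and Theorem~\ref{th:tableau}. For the right side, recall that $(q)_ng_n$ enumerates words of length $n$ by major index. Hence
\[
(q)_ng_n=\sum_{J\subseteq\{1,\dots,n-1\}}e_{\gamma(J)}\prod_{j\in J}(q^j-1),
\]
where the composition $\gamma(J)$ has its breaks outside $J$. Apply (H2) to each factor of $e_{\gamma(J)}$, noting that $b_{i+a}=b_i$. The sum over $J$ produces the factors $1+(q^j-1)/(1-\xi_{ja})=(q^j-\xi_{ja})/(1-\xi_{ja})$. So $g_n^{(a,b)}$ acts as in (H2), with the fraction replaced by $\kappa_n$.
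\end{proof}

\section{Fermionic--bosonic duality}\label{sec:duality}

We shall replace $\bn$ by $\bn+m$ in \eqref{eq:finite} and let $m\to\infty$. The first task is to show that the coefficients on the right do not depend on $m$.

\begin{lemma}\label{le:LLT}
Take $\eta$ as in Step 1 above, and fix all the numbers $x(w_\alpha)$ so that the ranks lie in an interval of length less than $rs$. Then the sum of $q^{\overline D_\eta}\prod\zeta_{w_\alpha}$ over the labels belongs to $\Lambda_r$.
\end{lemma}

\begin{proof}
The ranks are distinct. Up to a constant, $\overline D_\eta$ counts the pairs with $0<\rk\beta-\rk\alpha<s$ and $\ell_\alpha<\ell_\beta$. The labels are constrained by $\ell_\alpha<\ell_\beta$ for certain pairs with $\rk\beta-\rk\alpha=s$. Write each constraint as $(q^{[\ell_\alpha<\ell_\beta]}-1)/(q-1)$. The sum becomes a linear combination of unicellular LLT polynomials $G_\Gamma$. Each $\Gamma$ is a unit interval graph that joins all pairs at distance less than $s$, and some at distance $s$.

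By \cite[\S3]{CM}, $G_\Gamma[(q-1)X]$ is a power of $q-1$ times the part of $G_\Gamma$ coming from proper colorings of $\Gamma$. An independent set of $\Gamma$ has at most $r$ vertices, so no variable occurs there with exponent above $r$. Symmetric functions with this property are spanned by the $e_\lambda$ with at most $r$ parts. Since $e_\lambda[X/(q-1)]=\pm g_\lambda$, we get $G_\Gamma\in\Lambda_r$.
\end{proof}

\begin{lemma}\label{le:stable}
We have $f_{\lambda,\bn}=0$ if $\lambda$ has more than $N$ parts. For a partition $\lambda\in\ZZ^N$, we have $f_{\lambda+1,\bn+1}=f_{\lambda,\bn}\in\QQ[[q,t^{1/2}]]$ and
\begin{equation}\label{eq:order}
\ord_qf_{\lambda,\bn}\ge\frac b{2a}\|\lambda\|^2-\frac b2\|\bn\|^2-|\lambda|.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_{\nu,r}$ be the contribution to $F_\nu$ of the fillings in which exactly $r$ letters of row $N$ have $x(w)=0$. Up to infinitesimals, all ranks lie in $[0,(N-1)s]$. If $r=0$, they are at most $(N-1)s-\min(1,s)$. Lemma~\ref{le:LLT} gives
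\[
F_{\nu,r}\in\Lambda_N,\qquad F_{\nu,0}\in\Lambda_{N-1}.
\]
The first assertion now follows from \eqref{eq:finite}.

Take $L=N$, so that $r=c_{N,N}$. Subtracting $r$ from every $c_{i,i}$ changes neither $E(c)$ nor the binomial coefficients of the rows $i<N$. Those of row $N$ have the product $(q)_{\nu_d}/\prod_w(q)_{c_{N,w}}$. Hence, in $N$ variables,
\begin{equation}\label{eq:shift}
\frac{F_{\nu,r}}{(q)_{\nu_d}}=\frac{(z_1\cdots z_N)^r}{(q)_r}\cdot\frac{F_{\nu-r,0}}{(q)_{\nu_d-r}}.
\end{equation}
Multiplication by $(z_1\cdots z_N)^r/(q)_r$ sends $\tW_\lambda$ to $\tW_{\lambda+r}$ when $\lambda_N=0$.

Define a linear map $\partial$ on $\Lambda_N$ by $\partial\tW_\lambda=\tW_{\lambda-1}$, read as zero if $\lambda_N=0$. By \eqref{eq:shift}, $\partial$ sends $F_\nu/(q)_{\nu_d}$ to $F_{\nu-1}/(q)_{\nu_d-1}$, read as zero if $\nu_d=0$. Since $\Theta_{\nu+1,\bn+1}=\Theta_{\nu,\bn}$, it sends \eqref{eq:finite} for $\bn+1$ to \eqref{eq:finite} for $\bn$. On the other hand, $\partial$ multiplies \eqref{eq:Cauchy}, with $r=N$, by $y_1\cdots y_N$. So $\partial\tQ_\lambda=\tQ_{\lambda-1}$, and $f_{\lambda+1,\bn+1}=f_{\lambda,\bn}$.

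The expansion of $F_\nu$ in the $\tW_\lambda$ has polynomial coefficients. By \eqref{eq:Cauchy}, the coefficient of $\tQ_\lambda$ in $\tW_\mu$ is that of $W_\mu$ in $P_\lambda$, which is regular at $q=t=0$. Hence $f_{\lambda,\bn}\in\QQ[[q,t^{1/2}]]$.

It remains to estimate \eqref{eq:wave}. The factors $\psi_S$ and $(q^j-\xi_{ja})/(1-\xi_{ja})$ have nonnegative $q$-order. Split $S$ into runs of $a$ consecutive entries, and let $k_1,\dots,k_a$ be the $q$-orders of the contents in one run. With $\phi_i:=\lceil ib/a\rceil-ib/a\in[0,1)$, summation by parts gives
\begin{equation}\label{eq:Abel}
\sum_{i=1}^ab_ik_i=\frac ba\sum_{i=1}^ak_i-\sum_{i=1}^{a-1}\phi_i(k_{i+1}-k_i).
\end{equation}
The order of $1/(1-\xi_i)$ is $\max(0,k_{i+1}-k_i-1)\ge\phi_i(k_{i+1}-k_i)-1$. So each run contributes at least $\frac ba\sum k_i-a$. Summing over the runs gives $\frac ba\sum\binom{\lambda_i}2-|\lambda|$, and \eqref{eq:order} follows.
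\end{proof}

The next lemma takes over the role of the conjugate Bailey pair in \cite{CTW}. Limits are taken coefficientwise in $q$ and $t$.

\begin{lemma}\label{le:limit}
Let $z_\ell=t^{-Y_\ell}u_\ell$ and $y=(\zeta_{\omega_1},\dots,\zeta_{\omega_N})$. For dominant $\lambda\in\ZZ^N$,
\[
\lim_{m\to\infty}\frac{\tQ_{\lambda+m}(z_1,\dots,z_L)}{(y_1\cdots y_N)^m}=\frac{\Delta_\lambda P_\lambda(y)}{\Pi_Y}.
\]
The terms of the sequence have nonnegative $q$-order, and their $t$-orders are bounded below.
\end{lemma}

\begin{proof}
We have $\Delta_\lambda=\lim_mQ_{\lambda+m}/P_{\lambda+m}$ by \cite[VI, (6.19)]{Mac}. For the constant term scalar product in $N$ variables, the squared norm of $P_\lambda$ is $1/\Delta_\lambda$ times a constant independent of $\lambda$ \cite[VI.9, Example~1]{Mac}. For a partition $\tau$, write $P_\tau P_\mu=\sum_\lambda c^\lambda_{\tau\mu}P_\lambda$ in $N$ variables. These coefficients are invariant under a common shift of $\lambda$ and $\mu$, and they vanish unless $\mu_i\le\lambda_i$ for all $i$. Multiplication by $P_\tau(y^{-1})$ is adjoint to multiplication by $P_\tau(y)$, so
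\begin{equation}\label{eq:adjoint}
\sum_\mu c^\lambda_{\tau\mu}\Delta_\mu P_\mu(y)=\Delta_\lambda P_\lambda(y)P_\tau(y^{-1}).
\end{equation}

The alphabet $\sum z_\ell/(1-t)$ equals $\sum y_i+\sum u_\ell/(1-t)$. By \cite[VI.7]{Mac},
\[
\tQ_{\lambda+m}(z)=\sum_\tau\tQ_\tau(u)\sum_{\mu_N\ge-m}c^\lambda_{\tau\mu}Q_{\mu+m}(y).
\]
Let $o_1\le\cdots\le o_N\le-1$ be the $t$-degrees of the $y_i$. Then $P_\mu(y)$ has $t$-order at least $\sum\mu_io_i\ge\sum\lambda_io_i+|\tau|$. After dividing by $(y_1\cdots y_N)^m$, we may therefore take the limit term by term. Finally, apply \eqref{eq:adjoint} and use $\sum_\tau\tQ_\tau(u)P_\tau(y^{-1})=1/\Pi_Y$, which is \eqref{eq:Cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $x(\omega_i)=x$, then $i-1\ge Y'_1+\cdots+Y'_x\ge xN/Y_1\ge xN/p$. So $\Omega$ satisfies \eqref{eq:flag}, and $c\mapsto c+m\Omega$ is a bijection from $\cC(\mu)$ to $\cC(\mu+m)$. For large $m$, Corollary~\ref{cor:finite} and Lemma~\ref{le:stable} give
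\[
\sum_{\mu_d\ge-m}\frac{\Theta_{\mu,\bn}}{(q)_{\mu_d+m}}\sum_{c\in\cC(\mu)}\wt(c+m\Omega)\zeta^c=\sum_{\lambda_N\ge-m}f_{\lambda,\bn}\frac{\tQ_{\lambda+m}(z)}{(y_1\cdots y_N)^m}.
\]
The quadratic part of \eqref{eq:order} is invariant under shifts. A shift by $O(\|\lambda\|+1)$ makes $\lambda$ and $\bn$ nonnegative, so $\ord_qf_{\lambda,\bn}$ grows quadratically in $\lambda$. Likewise $\ord_q\Theta_{\mu,\bn}$ grows quadratically in $\mu$, while $E\ge0$ on every array of nonzero weight. Thus a given power of $q$ involves only finitely many $\lambda$ and $\mu$, uniformly in $m$.

Fix $\mu$. A filling counted by $F_{\mu+m}$ has $\mu_1-\mu_d$ columns of height less than $N$. Among columns of height $N$, the column $(\omega_1,\dots,\omega_N)$ has strictly smallest $t$-degree, because it consists of all the letters of negative degree. Since there are only finitely many possible columns, only finitely many $c$ contribute below a given $t$-degree, uniformly in $m$.

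We may now let $m\to\infty$ term by term and apply Lemma~\ref{le:limit}. Multiplying by $(q)_\infty$ gives \eqref{eq:main}.
\end{proof}

\section{Specializations}\label{sec:special}

\subsection{Rank one}
Let $N=2$, $Y=(1,1)$, $u=(tz,t/z)$ and $k=\lfloor p/2\rfloor\ge1$. Put $h:=\mu_1-\mu_d$, which is $0$ for odd $p$. For $1\le x\le k$, let
\[
\alpha_x:=c_{2,2x+1},\qquad\beta_x:=c_{2,2x+2},\qquad m_x:=\sum_{x'\ge x}(\alpha_{x'}+\beta_{x'}),
\]
and let $m_{k+1}:=0$. Then $c_{1,2}+v_{1,2}=h+m_1$, $v_{1,2x+1}=h+m_{x+1}+\beta_x$ and $v_{1,2x+2}=h+m_{x+1}$. Hence
\[
E(c)=\sum_{x\ge2}m_x(m_x+h)+\sum_{x<x'}\beta_x\alpha_{x'}+v_{1,2}\sum_x\beta_x.
\]
Fix the $m_x$ and $c_{1,2}+\sum\beta_x$, and apply the $q$-Vandermonde sum to \eqref{eq:rect}. This gives
\begin{equation}\label{eq:rank1}
\sum_{c\in\cC(\mu)}\wt_Y(c)\zeta^c=\sum_{m_1\ge\cdots\ge m_k\ge0}\frac{t^{\sum m_x}q^{\sum_{x\ge2}m_x(m_x+h)}H_{2m_1+h}(z)}{(q)_{m_1-m_2}\cdots(q)_{m_{k-1}-m_k}(q)_{m_k}}.
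\end{equation}

For $p=2k+1$, this is the left side of \eqref{eq:CTW}. On the bosonic side, $f_{(n,-n),0}=f_{(2n,0),n}$ involves a single tableau. It has $\chi_i=q^{i-1}$, $\xi_i=1/t$ and $(1-q)^{2n}\psi_S=(1-t)^{2n}(q)_{2n}/(t)_{2n}$. Thus
\[
f_{(n,-n),0}=(-1)^nt^{(k+1)n}q^{kn^2+\binom n2}\frac{(q^{n+1})_n}{(tq^n)_n}.
\]
Since $P_{(n,-n)}(z,z^{-1})$ is $(q)_{2n}/(t)_{2n}$ times the sum over $j$ in \eqref{eq:CTW}, Theorem~\ref{th:main} reduces exactly to \eqref{eq:CTW}.

\subsection{Wave functions}
By \eqref{eq:wave}, replacing $p$ by $p+N$ multiplies $f_{\lambda,\bn}$ by $q^{(\|\lambda\|^2-a\|\bn\|^2)/2}t^{\rho(\lambda)}$. This is the higher rank form of one step along the Bailey chain.

If $p=bN$, then $g_\bn^{(1,b)}1=\nabla^bg_\bn$, and \eqref{eq:Cauchy} gives
\[
f_{\lambda,\bn}=q^{b(\|\lambda\|^2-\|\bn\|^2)/2}\,t^{b\rho(\lambda)}\,[y^\bn]P_\lambda(y).
\]
For $N=2$, this is the wave function of \cite{BN}, up to normalization.

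If $p=1$, then $F_{(m)}=W_{(m^N)}$, so $f_{\lambda,0}$ is the coefficient of $W_0$ in $P_\lambda$. This is the integral prescription of \cite{Song,WZ}.

For $N=3$, the two tableaux of shape $(2,1)$ give
\[
f_{(1,0,-1),0}=-\frac{q^jt^{2j}(1-q)}{1-qt^2}\times\begin{cases}t(1+t+qt),&p=3j+1,\\ t^2(1+q+qt),&p=3j+2.\end{cases}
\]
This is the dependence on $p$ conjectured in \cite{WZ}.

\subsection{The Schur limit}
The argument below rederives the Rosso--Jones form of the operators at $t=q$; compare \cite{GN}.

\begin{proof}[Proof of Corollary~\ref{cor:Schur}]
Here $a=N$ and $b=p$. At $t=q$ we have $\tQ_\lambda=s_\lambda[X/(1-q)]$ and $\Delta_\lambda=\psi_S=1$. Identify $\tQ_\lambda$ with the state of free fermions at the positions $\lambda_i-i$. Up to scalars and an additive constant, $e_1$ and $D_0$ are the one-particle operators induced by $U|x\rangle=|x+1\rangle$ and $V|x\rangle=q^x|x\rangle$.

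The function in (H1) becomes the power sum $p_k$. So $p_k^{(a,b)}$ is a multiple of the one-particle operator induced by $U^{ka}V^{kb}$. Equivalently, it is a multiple of $\nabla^{b/a}\,\widetilde p_{ka}\nabla^{-b/a}$, where $\widetilde p_r:=p_r[X/(1-q)]$. Hence, for some scalars $\gamma_k$,
\[
\sum_{m\ge0}x^mg_m^{(a,b)}1=\nabla^{b/a}\exp\Big(\sum_{k\ge1}\frac{\gamma_kx^k\,\widetilde p_{ka}}k\Big).
\]
By \eqref{eq:Abel}, the coefficient of $\tQ_{(am)}$ in $g_m^{(a,b)}1$ is
\[
(1-q)^{am}\kappa_m(1,q,\dots,q^{am-1})=q^{\frac ba\binom{am}2}(-q^{1/2})^{(a-1)m}.
\]
This forces $\gamma_k=(-q^{1/2})^{(a-1)k}$. Extracting the coefficient of $\tQ_{\lambda+m}$, we find
\[
f_{\lambda,0}=\varepsilon_\lambda\,q^{\frac p{2N}(\|\lambda\|^2+2\rho(\lambda))},\qquad\varepsilon_\lambda:=(-1)^{(N-1)m}\langle h_m[p_N],s_{\lambda+m}\rangle.
\]
The integer $\varepsilon_\lambda$ depends on neither $p$ nor $q$.

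The quadratic growth of $\ord_qf_{\lambda,0}$ allows us to set $t=q$ in \eqref{eq:main}. For $p=1$ and $Y=(1^N)$, only $c=0$ contributes to the left side. We obtain Macdonald's identity
\[
\sum_\lambda\varepsilon_\lambda\,q^{\frac1{2N}(\|\lambda\|^2+2\rho(\lambda))}s_\lambda(y)=\frac1{(q)_\infty}\prod_{i,j=1}^N(qy_i/y_j)_\infty.
\]
Replace $q$ by $q^p$ and put $y_i=\zeta_{\omega_i}$. This is allowed because the degrees of the $\zeta_{\omega_i}$ differ by less than $p$. The result evaluates the right side of \eqref{eq:main} for all coprime $N,p$ and all $Y$.
\end{proof}

\section{Kontsevich--Soibelman formulas}\label{sec:KS}

As in \cite[\S5]{CTW}, the sums over every other node of the Dynkin diagram take the form
\begin{equation}\label{eq:R}
R(n):=(t,q)_\infty\sum_{r\ge0}\frac{q^{r(n+1)}}{(t,q)_r}=\sum_{r\ge0}\frac{(-t)^rq^{\binom r2}(q)_{n+r}}{(q)_r}.
\end{equation}
Put $t=qT$ in the formulas of \cite{ABST}, resolve the Kronecker deltas, and absorb signs into the $U(1)$ fugacity. They become
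\begin{align*}
\KS_j(A_{2k+1})&=\sum_{s_0,\dots,s_k\ge0}\ \prod_{i=0}^k\frac{t^{s_i+j/2}}{(q)_{s_i}(q)_{s_i+j}}\prod_{i=1}^kR(s_{i-1}+s_i+j),\\
\KS(E_6)&=\sum_{s_1,s_2,s_3\ge0}\frac{t^{s_1+s_2+s_3}R(s_1)R(s_2)R(s_1+s_2+s_3)}{(q)_{s_1}^2(q)_{s_2}^2(q)_{s_3}^2}.
\end{align*}
For $\KS_j(D_{2k+2})$, insert $H_{s_k}(z)H_{s_k+j}(z)$ into the first sum. For $\KS(E_8)$, replace $R(s_2)$ in the second by $\sum_{s_4}t^{s_4}R(s_2+s_4)R(s_4)/(q)_{s_4}^2$.

We follow the method of \cite[\S5]{CTW}. Let
\[
U^j_{n,s}:=\frac{(-1)^{n-s}q^{\binom{n-s}2}}{(q)_s(q)_{s+j}(q)_{n-s}}.
\]
The $q$-Chu--Vandermonde sum gives
\begin{equation}\label{eq:U1}
\sum_sU^j_{n,s}(q)_{s+n'+j}=q^{n(n+j)}\frac{(q)_{n'+j}}{(q)_{n+j}}\qbinom{n'}n.
\end{equation}
Its limit as $n'\to\infty$, and the inverse of the linearization formula for $H_n$ \cite[Theorem~13.1.5]{Ism}, give
\begin{equation}\label{eq:U2}
\sum_sU^j_{n,s}=\frac{q^{n(n+j)}}{(q)_n(q)_{n+j}},\qquad\sum_sU^j_{n,s}H_s(z)H_{s+j}(z)=\frac{H_{2n+j}(z)}{(q)_n(q)_{n+j}}.
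\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:KS}]
\emph{Types $D$ and $A$.} Expand the $i$th factor $R$ by the last sum in \eqref{eq:R}, with index $r_i$. Expand $(t)_\infty$ by Euler's formula, with index $r_0$. Put $n_i:=r_i+s_i$. Then \eqref{eq:U1} and \eqref{eq:U2} evaluate the sums over the $s_i$, and
\begin{equation}\label{eq:chain}
(t)_\infty\KS_j(D_{2k+2})=\sum_{n_k\ge\cdots\ge n_0\ge0}\frac{t^{\sum_i(n_i+j/2)}q^{\sum_{i<k}n_i(n_i+j)}H_{2n_k+j}(z)}{(q)_{n_k-n_{k-1}}\cdots(q)_{n_1-n_0}(q)_{n_0}(q)_{n_0+j}}.
\end{equation}
The same holds for $A_{2k+1}$, with $q^{n_k(n_k+j)}$ in place of $H_{2n_k+j}(z)$.

Now take $N=2$, $p=2b$ and $\bn=(j,0)$ in \eqref{eq:main}. Then $\mu=(j+r,-r)$ with $r\ge0$, so that $h=j+2r$ and
\[
\Theta_{\mu,\bn}=\frac{q^{br(r+j)}t^{b(r+j/2)}}{(q)_r(q)_{r+j}}.
\]
For $Y=(1,1)$, the inner sum is \eqref{eq:rank1} with $b=k+1$ variables. For $Y=(2)$, it has the $b-1=k+1$ variables $m_x=\sum_{w>x+1}c_{2,w}$, and by \eqref{eq:rect} its summand is
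\[
t^{-h/2}\prod_x\frac{t^{m_x}q^{m_x(m_x+h)}}{(q)_{m_x-m_{x+1}}}.
\]
In both cases put $n_{k+1-x}:=m_x+r$, and note that $m(m+h)+r(r+j)=(m+r)(m+r+j)$. The sum over $r$ is then
\[
\sum_r\frac{q^{r(r+j)}}{(q)_{n_0-r}(q)_r(q)_{r+j}}=\frac1{(q)_{n_0}(q)_{n_0+j}},
\]
and we arrive at \eqref{eq:chain} and its analog for type $A$.

\emph{Type $E$.} The same substitution gives
\[
\KS(E_6)=\sum_{n_1,n_2,n_3}\frac{t^{n_1+n_2+n_3}q^{n_3^2}(q)_{n_1}(q)_{n_2}}{(q)_{n_3}^2}\sum_{s_1,s_2}U^0_{n_1,s_1}U^0_{n_2,s_2}(q)_{s_1+s_2+n_3}.
\]
By \eqref{eq:U1}, the summand for $E_8$ has the extra factor $\sum_lt^lq^{l^2}\qbinom{n_2}l$. Insert the $q$-Vandermonde sum
\[
(q)_{s_1+s_2+n_3}=\sum_r\frac{q^{r(r+n_3)}}{(q)_r(q)_{r+n_3}}\prod_{i=1}^2\frac{(q)_{s_i}(q)_{s_i+n_3}}{(q)_{s_i-r}}.
\]
By \eqref{eq:U1} with $j=r$, the sum over $s_i$ equals $q^{n_i(n_i-r)}\qbinom{n_3}{n_i-r}(q)_{n_3+r}/(q)_{n_i}$. In the variables $n:=n_3+r$, $x:=n_1-r$ and $y:=n_2$, the sum over $r$ is
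\[
\sum_r\frac{q^{(n-x-r)(y-r)}}{(q)_r(q)_{n-x-r}(q)_{y-r}}=\frac1{(q)_{n-x}(q)_y}.
\]
Therefore
\begin{equation}\label{eq:E8}
\KS(E_8)=\sum_{n,x,y,l}\frac{t^{n+x+y+l}q^{n^2-ny+x^2+xy+y^2+l^2}}{(q)_n}\qbinom nx\qbinom ny\qbinom yl,
\end{equation}
and $\KS(E_6)$ is the part with $l=0$.

For $N=3$, $Y=(3)$ and $p=8$, put $x=c_{2,3}$, $l=c_{3,6}$, $y=c_{3,5}+l$ and $n=c_{3,4}+y$. Then \eqref{eq:rect} gives the sum \eqref{eq:E8} with the exponent of $q$ replaced by
\[
E(c)=x(x+y)+(n-x)(n-l)+y^2+l^2.
\]
The case $p=7$ is again the part with $l=0$. Fix $n$, $l$ and $r=x+y-l$, and let $E_0:=n^2-nl-nr+r^2+2rl+2l^2$. The two exponents are $E_0+x(n-y)$ and $E_0+(y-l)(n-x)$. Since $\qbinom ny\qbinom yl=\qbinom nl\qbinom{n-l}{y-l}$, the two forms of the $q$-Vandermonde sum produce the same factor $q^{E_0}\qbinom{2n-l}r$. The two sums therefore agree.
\end{proof}

\section{Closing remarks}\label{sec:closing}

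Three questions are left open. First, we have not derived \eqref{eq:wave} from the trace definition of the index. It would be natural to compare the fermionic side with Hilbert series of arc spaces, following \cite{ABBST} and the treatment of $\mathfrak{sl}_2$ in \cite{AD}. Second, $E_7$ is the one Dynkin type not covered by Theorem~\ref{th:KS} and \cite{ABST,CTW}. We expect $\KS(E_7)$ to match the case $(N,p,Y)=(3,5,(2,1))$ of Theorem~\ref{th:main}, but we have not proved this. Third, the shuffle theorem is special to type $A$, so the theories $D_p(G)$ with $G$ of type $D$ or $E$ need a different approach.

\appendix

\section{A formula for dinv}\label{appx}

The following lemma was used in Step 3 of the proof of Theorem~\ref{th:tableau}.

\begin{lemma}\label{le:dinv}
Suppose that the $i$th north step of a labeled path has abscissa $x_i$ and label $\ell_i\le L$, and put $w_i:=x_iL+\ell_i$. Then
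\[
\dinv+\#\{(i,i',e):0<(i'-i)s-e<s,\ w_{i'}\le w_i+eL\}
\]
depends only on the size of the path.
\end{lemma}

\begin{proof}
Fix a north step $i'$. For $e\ge1$, write $i:=i'-\sigma(e)$. If $e\le x_{i'}$, then $i\ge1$, because the path stays above the diagonal.

Let $y_e$ be the height of the east step starting at abscissa $x_{i'}-e$. Its range of ranks overlaps that of step $i'$ exactly when $i'-1-e/s<y_e<i'-(e-1)/s$. This means $i'-\sigma(e)\le y_e\le i'-\sigma(e-1)$, where the upper bound is automatic for $e=1$. Now $y_e\ge k$ holds if and only if $x_k\le x_{i'}-e$. So the number of earlier east steps overlapping step $i'$ is
\[
\sum_{e\ge1,\ i\ge1}\big([x_i\le x_{i'}-e]-[x_{i+1}<x_{i'}-e]\big).
\]

An earlier north step has rank in $(\rk i'-s,\rk i')$ exactly when it is step $i$ and $x_i=x_{i'}-e$, for some $e\ge1$. It is subtracted in $\dinv$ if $\ell_{i'}\le\ell_i$. An earlier north step has rank in $(\rk i',\rk i'+s)$ exactly when it is step $i+1$ and $x_{i+1}=x_{i'}-e$. It is subtracted if $\ell_{i+1}\le\ell_{i'}$. Therefore
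\[
\dinv=\sum_{i'}\ \sum_{e\ge1,\ i\ge1}\big(1-[w_{i'}\le w_i+eL]-[w_{i+1}\le w_{i'}-eL]\big).
\]
The triples satisfying the first condition in the lemma are $(i,i',e)$ with $i\ge1$, and $(i',i+1,-e)$ with $i\ge0$. Those with $i=0$ have $x_{i'}<e$, so they fail the second condition. The remaining ones are counted by the two brackets above, which proves the lemma.
\end{proof}

\end{document}
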